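\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[First Eigenvalues below the Constant $1/4$]{First Eigenvalues under the Ricci Flow below the Constant $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We show that on every closed $n$-manifold the lowest eigenvalue of $-\Delta+cR$ is nondecreasing under the Ricci flow for $c\ge\frac14-\frac{3}{16n}$, and we give examples where it decreases for each $0<c\le\frac14-\frac1{4n}$. If the eigenvalue is nonnegative, $c\ge\frac{n-1}{4n-1}$ is enough. On surfaces we find the exact range, which is $c\ge\frac17$. The normalized flow is also treated.
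\end{abstract}

\section{\textnormal{\bf First Eigenvalue of $-\Delta+cR$ for $c<\frac14$}}

Let $g(t)$, $0\le t<T$, be a smooth solution of
$$\frac{\partial}{\partial t}g_{ij}=-2R_{ij}$$
on a closed connected manifold $M^n$, $n\ge2$. Fix $c>0$ and denote by $\lambda(t)$ the lowest eigenvalue of $-\Delta+cR$. Let $f=e^{-\varphi/2}$ be the positive eigenfunction with $\int_Mf^2d\mu=1$. The eigenvalue is simple, so $\lambda$ and $f$ depend smoothly on $t$. The following is due to G.~Perelman for $c=\frac14$, and to X.~Cao and J.~Li for larger $c$.

\begin{theo}\label{old}\cite{P,C2,L1}
If $c\ge\frac14$, then
$$\lambda'=\frac12\int_M|Rc+\nabla^2\varphi|^2e^{-\varphi}d\mu+\frac{4c-1}{2}\int_M|Rc|^2e^{-\varphi}d\mu\ge0 .$$
\end{theo}

\begin{rema}
Smaller values of $c$ have been reached under curvature hypotheses. For surfaces with $R\ge0$, see X.~Cao, S.~Hou and J.~Ling \cite{CHL} and P.~T.~Ho \cite{Ho}. The evolution of the Yamabe constant, which is related to $c=\frac{n-2}{4(n-1)}$, was considered by S.-C.~Chang and P.~Lu \cite{CL}.
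\end{rema}

\begin{rema}
Without such hypotheses, all the results we know require $c\ge\frac14$, and applications inherit this restriction. Examples are the connectedness theorem of C.~Li and C.~Mantoulidis \cite{LM} and the recent rigidity theorem of D.~Kazaras and P.~Sweeney \cite{KS}. The latter rests on the inequality $\lambda'\ge2\lambda^2/(nc)$, proved for $c\ge\frac14$ in \cite[Corollary 4.2]{KS}.
\end{rema}

When $c<\frac14$, the two terms in Theorem \ref{old} have opposite signs. We shall see that the first still controls the second for a range of $c$, in every dimension. For surfaces this range is exactly $c\ge\frac17$ (Theorems \ref{surf} and \ref{ex}). In general dimension we prove the following.

\begin{theo}\label{main}
Let $(M^n,g(t))$ be a Ricci flow on a closed connected manifold, and let $c<\frac14$.
\begin{enumerate}
\item[(a)] If $c\ge\frac14-\frac{3}{16n}$, then $\lambda'(t)\ge0$, with equality only if $g(t)$ is Ricci flat.
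\item[(b)] If $c\ge\frac{n-1}{4n-1}$ and $\lambda(t_0)\ge0$, then $\lambda'(t)\ge\frac{2}{nc}\lambda(t)^2$ for all $t\ge t_0$.
\end{enumerate}
\end{theo}

The proof adds divergences with undetermined coefficients to the evolution formula and then completes squares. This technique goes back to Obata \cite{O} and Gidas--Spruck \cite{GS}. We also use a real dimension parameter, in the manner of Bakry--\'Emery \cite{BE}.

Throughout the paper we write
\begin{gather*}
k=4c,\qquad \ep=1-k,\qquad \Lambda=4\lambda,\qquad X=\nabla\varphi,\qquad s=|X|^2,\\
H=\nabla^2\varphi,\qquad h=\Delta\varphi,\qquad a=s-h,\qquad P=d\varphi\otimes d\varphi,\qquad A=k\,Rc+H .
\end{gather*}
Integrals are taken with respect to $d\nu=e^{-\varphi}d\mu$ unless another measure is shown. We put $\dv_\nu V=\dv V-\ip VX$, so that $\int\dv_\nu V=0$. The eigenvalue equation reads
\begin{equation}\label{eig}
kR=\Lambda+s-2h=\Lambda+2a-s .
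\end{equation}
Hence $\tr A=\Lambda+a$, $\tr H=s-a$ and $\tr P=s$.

\begin{lemm}\label{ids}
For every $c>0$, the function $a$ and the functions
\begin{align*}
J_1&=|H|^2-a^2-\ip A{H-P},\\
J_2&=k(|H|^2-a^2)+\ip AP-\ep\ip HP,\\
J_3&=as-2\ip HP
\end{align*}
have integral zero. Moreover, with $F=k|Rc|^2+2\ip{Rc}H+|H|^2$,
\begin{equation}\label{var}
2k\lambda'=k\int F=\int\big(|A|^2-\ep|H|^2\big).
\end{equation}
\end{lemm}

\begin{proof}
Since $\dv_\nu X=-a$, we have $\int\ip{\nabla u}X=\int ua$ for every function $u$. The choices $u=1$ and $u=s$ give $\int a=\int J_3=0$. The contracted Bianchi identity and the weighted Bochner formula give, respectively,
\begin{gather}
\int Ra=2\int\ip{Rc}{P-H},\label{bianchi}\\
\int\big(|H|^2-a^2+\ip{Rc+H}P\big)=0.\label{bochner}
\end{gather}
Multiplying (\ref{bochner}) by $k$ gives $\int J_2=0$. By (\ref{eig}) and $\int J_3=0$,
\begin{equation}\label{Ra}
k\int Ra=2\int\big(a^2-\ip HP\big).
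\end{equation}
Comparing this with (\ref{bianchi}), where $k\,Rc=A-H$, gives $\int J_1=0$.

The function $\varphi$ minimizes $\int(|\nabla\varphi|^2+kR)e^{-\varphi}d\mu$ subject to $\int e^{-\varphi}d\mu=1$, and the minimum is $\Lambda$. So $\Lambda'$ can be computed along any variation of $\varphi$ that respects the constraint. We take $\partial_t\varphi=-R$, which fixes $\nu$. From $\partial_tR=\Delta R+2|Rc|^2$ we get
$$\Lambda'=\int\big(2\ip{Rc}P+(k-2)Ra+2k|Rc|^2\big).$$
By (\ref{Ra}) and (\ref{bochner}), $k\int Ra=2\int(|H|^2+\ip{Rc}P)$. Together with (\ref{bianchi}) this yields $\Lambda'=2\int F$, which is (\ref{var}).
\end{proof}

\begin{proof}({\bf Theorem \ref{main}})
Let $N\ge n$ be a real number and $x=1/N$. On symmetric $2$-tensors define
$$\ip{S_1}{S_2}_\circ=\ip{S_1}{S_2}-x\tr S_1\tr S_2 .$$
Then
\begin{equation}\label{psd}
|S|_\circ^2\ge\Big(\frac1n-x\Big)(\tr S)^2\ge0,\qquad |P|_\circ^2=(1-x)s^2 .
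\end{equation}
Given constants $\omega,\beta,\gamma$, set $\rho=\omega+\beta$, $D=\omega+k\beta$ and $\Gamma=\ep\beta+2\gamma$. Separating the traces, we obtain the pointwise identity
\begin{equation}\label{split}
|A|^2-\ep|H|^2+\omega J_1+\beta J_2+\gamma J_3=\mathcal T+x\mathcal S,
\end{equation}
where
\begin{align*}
\mathcal T={}&|A|_\circ^2-\omega\ip AH_\circ+\rho\ip AP_\circ+(D-\ep)|H|_\circ^2-\Gamma\ip HP_\circ,\\
\mathcal S={}&\Lambda^2+\beta\Lambda s+(2+\omega)\Lambda a+(1+\omega+D-\ep-ND)a^2\\
&+\big(\beta-2(D-\ep)+\Gamma+N\gamma\big)as+(D-\ep-\Gamma)s^2 .
\end{align*}
By Lemma \ref{ids}, $2k\lambda'=\int(\mathcal T+x\mathcal S)$, and multiples of $\Lambda a$ do not contribute to the integral.

\smallskip
(a) Choose $N\ge n$ with $c=\frac14-\frac3{16N}$. Then $\ep=\frac34x$ and $0<x\le\frac12$. Take
$$\omega=\frac x4+\frac{17}{16}x^2,\qquad\beta=\frac34x,\qquad\gamma=-\frac{x^2}4 .$$
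Then $\rho=x+\frac{17}{16}x^2$, $D=x+\frac12x^2$ and $\Gamma=\frac1{16}x^2$. The coefficients of $a^2$, $as$, $s^2$ in $\mathcal S$ are $\frac{25}{16}x^2$, $-\frac{15}{16}x^2$, $\frac14x+\frac7{16}x^2$. Up to a multiple of $\Lambda a$, therefore,
$$\mathcal S=\Big(\Lambda+\frac38xs-\frac54xa\Big)^2+\Big(\frac x4+\frac{19}{64}x^2\Big)s^2 .$$
Completing the square in $A$, we arrive at
\begin{equation}\label{sosa}
\begin{split}
2k\lambda'=\int\Big(&\Big|A-\frac\omega2H+\frac\rho2P\Big|_\circ^2+x\Big(\Lambda+\frac38xs-\frac54xa\Big)^2\\
&+p_1|H|_\circ^2+p_2\ip HP_\circ+p_3s^2\Big),
\end{split}
\end{equation}
with
\begin{align*}
p_1&=\frac x4+\frac{x^2}2-\frac{\omega^2}4,\\
p_2&=\frac{\omega\rho}2-\frac{x^2}{16}=\frac{x^2}{512}(32+340x+289x^2),\\
p_3&=\frac{x^2}4+\frac{19}{64}x^3-\frac{(1-x)\rho^2}4=\frac{x^3}{1024}(16+255x+289x^2).
\end{align*}
Comparing coefficients shows that $0<xp_2\le4p_3$. Since $0<\omega\le x$, we have $p_1\ge\frac14x(1+x)$. Since $x\le\frac12$, it follows that
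$$(1-x)p_2\le\frac{x^2}{512}(32+308x)<\frac{x^2}{512}(128+128x)\le xp_1 .$$
Hence $(1-x)p_2^2<4p_1p_3$. By (\ref{psd}) and the Cauchy--Schwarz inequality, the last three terms in (\ref{sosa}) add up to at least a positive constant times $s^2$. So $\lambda'\ge0$. If $\lambda'=0$, then $\varphi$ is constant, and (\ref{var}) gives $Rc=0$.

\smallskip
(b) Choose $N\ge n$ with $c=\frac{N-1}{4N-1}$, and put $m=N-1$ and $\tau=\frac1{4N-1}$. Then $k=4m\tau$, $\ep=3\tau$ and $1+\tau=4N\tau$. Take
$$\omega=0,\qquad\beta=\frac1m,\qquad\gamma=-\frac{2\tau}m .$$
Now $D-\ep=\tau$ and $\Gamma=-\tau/m$. The coefficients of $a^2$ and $as$ in $\mathcal S$ vanish, and that of $s^2$ is $N\tau/m$. Also
$$\mathcal T=\Big|A+\frac P{2m}\Big|_\circ^2+\tau\Big|H+\frac P{2m}\Big|_\circ^2-\frac\tau ms^2 .$$
The terms in $s^2$ cancel, and we are left with
\begin{equation}\label{sosb}
2k\lambda'=\int\Big(\Big|A+\frac P{2m}\Big|_\circ^2+\tau\Big|H+\frac P{2m}\Big|_\circ^2\Big)+\frac{\Lambda^2}N+\frac{\Lambda}{Nm}\int s .
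\end{equation}
In particular $\lambda'\ge C(t)\lambda$ for a continuous function $C$, so $\lambda\ge0$ for $t\ge t_0$. At such times the last term of (\ref{sosb}) is nonnegative, and
$$\int\tr\Big(A+\frac P{2m}\Big)=\Lambda+\frac1{2m}\int s\ge\Lambda\ge0 .$$
By (\ref{psd}) and Jensen's inequality, the first integral in (\ref{sosb}) is then at least $(\frac1n-\frac1N)\Lambda^2$. Thus $2k\lambda'\ge\Lambda^2/n$, which is the assertion.
\end{proof}

\section{\textnormal{\bf First Eigenvalue on Surfaces}}

For $n=2$ the constant in Theorem \ref{main}(b) is $\frac17$. In this dimension we can remove the condition on the sign of $\lambda$ by letting the coefficients of the divergences depend on $s$.

\begin{theo}\label{surf}
If $c\ge\frac17$, then $\lambda(t)$ is nondecreasing along every Ricci flow on a closed surface.
\end{theo}

\begin{proof}
By Theorems \ref{old} and \ref{main}, we only need to consider $\frac17\le c<\frac5{32}$ and a time at which $\lambda<0$. Then $\kappa=1/k$ lies in $[\frac32,\frac74]$. After rescaling the flow we may assume that $\Lambda=-1$ at this time.

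Since $Rc=\frac R2g$, equation (\ref{eig}) gives $F=\frac\kappa2(\Lambda+s-2h)(\Lambda+s)+|H|^2$. As $\int a=0$, we get
$$2\lambda'=\int F_0,\qquad F_0=\frac\kappa2+\frac\kappa2s(s-2h)+|H|^2 .$$
At each point choose an orthonormal frame with $X=\sqrt s\,e_1$, and put $d=H_{11}-H_{22}$. Then
$$|H|^2\ge\tfrac12(h^2+d^2),\qquad|H|^2-2\det H\ge d^2 .$$
We have $\dv(HX-hX)=-2\det H+\frac R2s$, $\nabla s=2HX$ and $H(H-h)=-(\det H)\,\mathrm{Id}$. So for functions $\Psi(s)$ and $\Xi(s)$,
\begin{align*}
\dv_\nu(\Psi X)&=\Psi(h-s)+s\Psi'(h+d),\\
\dv_\nu\Big(\frac\Xi s(HX-hX)\Big)&=-2\Xi'\det H+\frac\Xi2\big(\kappa(s-1-2h)+h-d\big).
\end{align*}
Let $V=\Psi X+\frac\Xi s(HX-hX)$, where
$$\Xi=\max(s-8,0),\qquad
\Psi=\begin{cases}\frac s2-1,&s\le8,\\[2pt] (\kappa-\frac14)s+4-8\kappa+\frac8s,&s\ge8.\end{cases}$$
Both branches of $\Psi$ equal $3$ at $s=8$. Thus $V$ is Lipschitz, and $2\lambda'=\int G$ with $G=F_0+\dv_\nu V$. We claim that $G>0$ almost everywhere.

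Almost everywhere on $\{s\le8\}$, the divergence of $V$ is that of the smooth field $(\frac s2-1)X$. There
$$G\ge\frac{h^2}2-\big(1+(\kappa-1)s\big)h+\frac{d^2}2+\frac{sd}2+\frac\kappa2+s+\frac{\kappa-1}2s^2 .$$
Minimizing over $h$ and $d$, we find
$$G\ge\frac{\kappa-1}2+(2-\kappa)s-\frac12\Big(\kappa-\frac32\Big)^2s^2\ge\frac14+\frac s4-\frac{s^2}{32}\ge\frac14 .$$

On $\{s>8\}$ the terms linear in $h$ cancel, and
$$G\ge d^2+\Big(\big(\kappa-\tfrac34\big)s+4-\frac8s\Big)d+\frac{s^2}4+\Big(\frac72\kappa-4\Big)s+\frac92\kappa-8 .$$
Write $\kappa=\frac74-\eta$ with $0\le\eta\le\frac14$. Minimizing over $d$ gives
\begin{align*}
G&\ge\frac{\eta(2-\eta)}4s^2+\Big(\frac18-\frac32\eta\Big)s-\frac18-\frac{17}2\eta+4-\Big(2-\frac4s\Big)^2\\
&\ge\frac{s-1}8+\eta\Big(\frac7{16}s^2-\frac32s-\frac{17}2\Big)>0 .
\end{align*}
Hence $\lambda'>0$.
\end{proof}

\section{\textnormal{\bf Flows along which the First Eigenvalue Decreases}}

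We now show that Theorem \ref{surf} is sharp, and that the bounds of Theorem \ref{main} cannot be lowered by much.

\begin{theo}\label{ex}
Let $c>0$, and assume one of the following:
\begin{enumerate}
\item[(i)] $n\ge2$ and $c\le\dfrac{n-1}{2(n+\sqrt{n^2-1})}$;
\item[(ii)] $n=2$ and $c<\frac17$;
\item[(iii)] $n=3$ and $c\le0.179$.
\end{enumerate}
Then there is a Ricci flow on $S^2\times\mathbb T^{n-2}$ with $\lambda(0)=0$ and $\lambda'(0)<0$.
\end{theo}

\begin{proof}
A positive solution of $-\Delta f+cRf=0$ on a closed manifold is a first eigenfunction. By Lemma \ref{ids}, it is therefore enough to find $g$ and $\varphi$ on $S^2\times\mathbb T^{n-2}$ with
\begin{equation}\label{goal}
kR=s-2h,\qquad\int F<0 .
\end{equation}
The normalization of $\varphi$ plays no role here. We first solve (\ref{goal}) on a noncompact manifold, with a metric of the shape used by Horowitz and Myers \cite{HM}, and then close the end.

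\smallskip
{\em Step 1: the parameters.} Put $\kappa=1/k$ and $q=n-2$. For $\delta\in(0,1)$ let
\begin{gather*}
\alpha=\frac\delta{n-1},\qquad B=\frac{1+\delta}2,\qquad U=(1+n\alpha)B-\kappa\delta,\\
\Phi=(1-2q\alpha)(U-\kappa\delta)+qn\alpha^2(kU-2B)+\delta^2,\\
\kappa_0(\delta)=\frac{B(B+\alpha)}\delta=\frac14\Big(\frac1\delta+\frac{2n}{n-1}+\frac{n+1}{n-1}\,\delta\Big).
\end{gather*}
We claim that $\delta$ can be chosen so that
\begin{equation}\label{par}
1+\alpha<\kappa<\kappa_0(\delta),\qquad\Phi<0 .
\end{equation}

On the interval $0<\delta\le\sqrt{(n-1)/(n+1)}$, the function $\kappa_0$ decreases strictly from $+\infty$ to $\kappa_1=\frac{n+\sqrt{n^2-1}}{2(n-1)}$. Condition (i) says that $\kappa\ge\kappa_1$, so in that case $\kappa=\kappa_0(\delta)$ for some $\delta$ in this interval. For this $\delta$ we have $\kappa>1+\alpha$, because $B^2>\delta$ and $B>\delta$. Using $q\alpha=\delta-\alpha$ and $n\alpha=\delta+\alpha$, we also find $U=B^2$ and
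\begin{align*}
\Phi&=-\alpha B(1-2\delta+2\alpha)+(\delta^2-\alpha^2)\Big(\frac{\delta B}{B+\alpha}-2B\Big)+\delta^2\\
&=-\frac{\alpha(1-\delta)}2\Big(1-\frac{\delta(\delta-\alpha)}{B+\alpha}\Big)<0 .
\end{align*}
Decreasing $\delta$ slightly gives (\ref{par}).

In cases (ii) and (iii) we may now assume $\kappa<\kappa_1$. For (ii) take $\delta=\frac12$. Then $1+\alpha=\frac32$, $\kappa_0=\frac{15}8>\kappa_1$ and $\Phi=\frac74-\kappa<0$. For (iii) take $\delta=\frac35$. Then $1+\alpha=1.3$, $\kappa_0=\frac{22}{15}>\kappa_1$, and $\Phi=0.374+0.4104\,k-0.48/k$, which is negative for $k\le0.716$. This proves the claim.

\smallskip
{\em Step 2: a noncompact solution.} We use $\varphi\in(-\infty,0]$ as a coordinate, and in Steps 2 and 3 a prime denotes $d/d\varphi$. For a function $s(\varphi)$ and a flat metric $g_{\mathbb T}$ on $\mathbb T^q$, consider
\begin{equation}\label{model}
g=\frac{d\varphi^2}s+e^{2\alpha\varphi}\big(s\,d\theta^2+g_{\mathbb T}\big).
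\end{equation}
Then $|\nabla\varphi|^2=s$ and $h=s'+\delta s$. After integration over the fibres, $d\nu$ is a constant multiple of $e^{(\delta-1)\varphi}d\varphi$. In the directions of $\varphi$, $\theta$ and $\mathbb T^q$, the eigenvalues of $H$ and $Rc$ are
$$H:\ \ \tfrac12s',\ \ \tfrac12s'+\alpha s,\ \ \alpha s;\qquad\quad Rc:\ \ -\tfrac12h'-\alpha h,\ \ -\tfrac12h'-\alpha h,\ \ -\alpha h .$$
In particular $R=-h'-n\alpha h$. So $kR=s-2h$ is a linear equation for $s$, and $s=e^{(z-\delta)\varphi}$ solves it exactly when
$$\Pi(z)=kz(z+\alpha)-2z+1=0 .$$
By (\ref{par}), $\Pi(B)>0>\Pi(1)$, so the roots satisfy $B<z_1<1<z_2$. Put $b_i=z_i-\delta>0$ and
$$s=e^{b_1\varphi}-e^{b_2\varphi}.$$
This function is positive for $\varphi<0$ and has a simple zero at $\varphi=0$. If $\theta$ has period $4\pi/(b_2-b_1)$, then $g$ and $\varphi$ are smooth on $\mathbb R^2\times\mathbb T^q$, as one sees by substituting $\varphi=-\varrho^2$. Since $2b_1+\delta-1=2(z_1-B)>0$,
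\begin{equation}\label{decay}
s^2e^{(\delta-1)\varphi}\to0\quad\text{exponentially as }\varphi\to-\infty .
\end{equation}

Substituting the eigenvalues into $F$ and using $kR=s-2h$, we get
$$2F=(1-2q\alpha)(Rs+h^2)+qn\alpha^2(kh^2-2hs)+\delta^2s^2 .$$
Let $I=\int s^2$. By (\ref{decay}) and $s(0)=0$, the following integrations by parts produce no boundary terms. First, $\int ss'=\frac{1-\delta}2I$, so $\int hs=BI$ and $\int Rs=\kappa\int(s^2-2hs)=-\kappa\delta I$. Second,
$$\int Rs=-\int(h'+n\alpha h)s=\int h(h-s)-n\alpha BI ,$$
so $\int h^2=UI$. Consequently
\begin{equation}\label{neg}
2\int F=\Phi I<0 .
\end{equation}

\smallskip
{\em Step 3: closing the end.} Consider a metric $du^2+\psi_1^2d\theta^2+\psi_2^2g_{\mathbb T}$ and a function $\varphi(u)$. With a dot for $d/du$, put
$$y_i=\dot\psi_i/\psi_i,\qquad y=y_1+qy_2,\qquad\zeta=ky-\dot\varphi .$$
Then $R=-2\dot y-y^2-y_1^2-qy_2^2$ and $h=\ddot\varphi+y\dot\varphi$. The equation $kR=s-2h$ becomes
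\begin{equation}\label{ric}
2\dot\zeta=-\zeta^2-2\ep\zeta y+k\ep y^2-k(y_1^2+qy_2^2).
\end{equation}
We may prescribe $y_1$ and $y_2$, solve for $\zeta$, and recover $\psi_1,\psi_2,\varphi$ by integration. For (\ref{model}), with $u$ increasing towards the end,
$$y_1=-\sqrt s\Big(\alpha+\frac{s'}{2s}\Big),\qquad y_2=-\alpha\sqrt s,\qquad\zeta=\sqrt s\Big(1-k\delta-\frac{ks'}{2s}\Big).$$

Let $L$ be large. Multiply the metric by $s_L=s(-L)$ and put $u=0$ at $\varphi=-L$. As $L\to\infty$, the rescaled functions $y_i$ converge smoothly on $0\le u\le1$, and $\zeta(0)\to1-k(\delta+b_1/2)$. This limit is positive, since $k<1$ and $\delta+b_1/2<z_1<1$.

On $[0,1]$, multiply $y_1$ and $y_2$ by a fixed cutoff function with values in $[0,1]$, equal to $1$ near $0$ and vanishing for $u\ge\eta$. Solve (\ref{ric}) with the same value of $\zeta(0)$. If $\eta<1$ is small, independently of $L$, then $\zeta$ stays positive and uniformly bounded on $[0,\eta]$. The same holds on $[\eta,1]$, where $2\dot\zeta=-\zeta^2$.

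On $[1,3]$ take $y_2=0$ and $y_1=\sigma\chi$. Here $\sigma\ge0$ is a constant, and $\chi$ is a fixed smooth function that is positive on $(1,2)$ and zero elsewhere. Equation (\ref{ric}) is now
$$2\dot\zeta=-\zeta^2-2\ep\sigma\chi\zeta-k^2\sigma^2\chi^2 .$$
The set of $\sigma$ for which $\zeta$ exists and is positive on $[1,2]$ is open in $[0,\infty)$ and contains $0$. For such $\sigma$ we have $\zeta\le\zeta(1)$ on $[1,2]$ and $k^2\sigma^2\int_1^2\chi^2du\le2\zeta(1)$. Let $\sigma$ be the supremum of this set. Then $\sigma>0$, and $\zeta$ is nonnegative on $[1,2]$ and has a zero there. At a zero in $(1,2)$ we would have $\dot\zeta<0$, which is impossible. Thus $\zeta(2)=0$, and $y_1=y_2=\zeta=0$ on $[2,3]$.

On $[2,3]$ the metric is therefore a product and $\varphi$ is constant. Doubling along $u=3$ gives a smooth solution of $kR=s-2h$ on $S^2\times\mathbb T^q$.

It remains to estimate the contribution of the collar $0\le u\le3$. There $y_i$, $\dot y_i$, $\zeta$ and $\dot\zeta$ are bounded independently of $L$. Hence in the original scale $|F|\le Cs_L^2$ on the collar, and its length is $3s_L^{-1/2}$. The density of $\nu$ with respect to arclength is bounded by a constant times its value at $u=0$, so by $Cs_L^{1/2}e^{(1-\delta)L}$. The contribution is thus at most $Cs_L^2e^{(1-\delta)L}$ in absolute value, which tends to zero by (\ref{decay}). By (\ref{neg}), the integral of $F$ over the closed manifold tends to $\Phi I<0$ as $L\to\infty$. So (\ref{goal}) holds for large $L$.
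\end{proof}

\begin{rema}
The bound in {\rm(i)} is larger than $\frac14-\frac1{4n}$. For $n\ge3$ it therefore covers the conformal Laplacian, and we obtain Ricci flows whose Yamabe constant is zero initially and negative for small positive times.
\end{rema}

\begin{rema}
Let $c_*(n)$ be the least positive number such that $\lambda$ is nondecreasing along all closed $n$-dimensional Ricci flows for all $c\ge c_*(n)$. We have shown that
$$c_*(2)=\frac17,\qquad\frac14-\frac1{4n}<c_*(n)\le\frac14-\frac3{16n}.$$
In dimension three, the condition $\lambda\ge0$ is preserved for $c\ge\frac2{11}=0.1818\ldots$ and is not preserved for $0<c\le0.179$. For $n\ge3$ we have not determined $c_*(n)$, nor whether monotonicity holds down to $c=\frac{n-1}{4n-1}$ when $\lambda<0$.
\end{rema}

\section{\textnormal{\bf First Eigenvalue under the Normalized Ricci Flow}}

Finally, we turn to the equation
$$\frac{\partial}{\partial t}g_{ij}=-2R_{ij}+\frac2nrg_{ij},$$
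where $r$ is the mean value of $R$. Testing with a constant function shows that $\lambda\le cr$.

\begin{theo}\label{norm}
Let $(M^n,g(t))$ be a normalized Ricci flow on a closed connected manifold, and let $c\ge\frac14-\frac1{6n}$. Then
$$\lambda'\ge\frac2{nc}\,\lambda(\lambda-cr).$$
In particular $\lambda$ is nondecreasing as long as $\lambda\le0$, and hence as long as $r\le0$.
\end{theo}

\begin{proof}
The term $\frac2nrg$ contributes $-\frac2nr\lambda$ to $\lambda'$, so (\ref{var}) becomes
\begin{equation}\label{varn}
2k\Big(\lambda'+\frac2nr\lambda\Big)=\int\big(|A|^2-\ep|H|^2\big).
\end{equation}
Take $N=n$, $\omega=x$ and $\beta=\gamma=0$ in (\ref{split}). Since $J_2$ does not occur, that identity remains true with $\frac23x$ in place of $\ep$. It then has
\begin{align*}
\mathcal T&=\Big|A-\frac x2(H-P)\Big|_\circ^2+\frac{x(1-x)}4\Big|H+\frac x{1-x}P\Big|_\circ^2+\frac x{12}|H|_\circ^2-\frac{x^2}4s^2,\\
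\mathcal S&=\Lambda^2+(2+x)\Lambda a+\frac x{12}(4a-s)^2+\frac x4s^2 .
\end{align*}
Hence $\int(|A|^2-\frac2{3n}|H|^2)\ge\Lambda^2/n$. Our hypothesis says that $\ep\le\frac2{3n}$, so the right side of (\ref{varn}) is at least $\Lambda^2/n$. This proves the inequality. The last statement follows from $\lambda\le cr$.
\end{proof}

\begin{rema}
Monotonicity for $r\le0$ was obtained in \cite{C2} for $c=\frac14$. Its extension to $c\ge\frac14$ is due to J.~Li; see \cite{L2} and the remark in \cite[Section 2]{C2}.
\end{rema}

On a surface $r$ does not depend on $t$. By (\ref{varn}), the derivative of $e^{rt}\lambda$ then has the same sign as the derivative of $\lambda$ under the unnormalized flow through the same metric. Theorems \ref{surf} and \ref{ex} now give the optimal form of the corollary in \cite[Section 2]{C2} on $e^{rt}\lambda$.

\begin{coro}
Let $c>0$. The quantity $e^{rt}\lambda(t)$ is nondecreasing along all normalized Ricci flows on closed surfaces if and only if $c\ge\frac17$.
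\end{coro}

\end{document}
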